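\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Morphisms to smooth hypersurfaces\\ above the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\Q{\text{\bf Q}}

\begin{document}
\maketitle
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

Let $Y$ be a smooth complex projective hypersurface of dimension $n$
and degree $d\geq 2$. For which $m$ can there be a nonconstant
morphism $\P^m\to Y$? Two cases of this question are classical.
A linear subspace of $Y$ has dimension at most $n/2$, and
the Fermat hypersurface contains one of dimension $\lfloor n/2\rfloor$.
At the other extreme, Lazarsfeld's theorem rules out
$m=n$ when $n\geq 2$ \cite[Theorem 4.1]{Lazarsfeld}.
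For $n\geq 2$ and $d\geq 3$, the Hurwitz formula of
Amerik--Rovinsky--Van de Ven even bounds
the degrees of the finite surjections to $Y$ from any fixed smooth
projective variety with Picard number 1 \cite{ARV, Beauville}.

In the range $n/2<m<n$, we know of no earlier result that applies to
all morphisms and all smooth hypersurfaces of a given degree.
Voisin, Beheshti--Starr, and Beheshti--Riedl found restrictions on
the abelian varieties and rational surfaces that map to $Y$
\cite{Voisin, BS, BR}. Their arguments deform the map, and so
they need $Y$ to be very general or the images to cover $Y$.
Liu recently showed that the normalization of any image of $\P^m$
is a finite quotient of a weighted projective space
\cite[Theorem 1.7]{Liu}, which leaves open which smooth varieties
contain such an image. For an immersion, one can use
the vanishing of the Chern classes of the normal bundle in degrees
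greater than $n-m$. The difficulty is that a morphism may be
ramified in a complicated way.

We determine exactly when the bound for linear subspaces
can be broken by a morphism.

\begin{theorem}
\label{threshold}
Let $m\geq 1$ and $d\geq 2$. There is a nonconstant morphism
from $\P^m$ to some smooth hypersurface of degree $d$ and dimension
less than $2m$ if and only if $d\leq m+1$.
\end{theorem}

We also find how far it can be broken: the excess over $n/2$ has order
$n/d$. Here and below, $e=2.718\ldots$.

\begin{theorem}
\label{range}
Let $n\geq 1$ and $d\geq 2$. If a projective toric variety or an
abelian variety of dimension $m$ has a generically finite morphism
to a smooth hypersurface of dimension $n$ and degree $d$, then
$$m<\frac{n}{2}+\frac{e(n+3)}{4d-4}.$$
Conversely, $\P^m$ has a finite morphism to some smooth hypersurface of
dimension $n$ and degree $d$ whenever
$$m\leq \frac{n}{2}+\frac{n+2}{4d-2}.$$
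\end{theorem}

The upper bound comes from the following extension of
the boundedness theorem of Amerik--Rovinsky--Van de Ven to morphisms
that are not surjective.

\begin{theorem}
\label{bounded}
Let $X$ be a projective variety of dimension $m$, and let $Y$ be a
smooth hypersurface of dimension $n\geq m$ and degree $d$.
Suppose that $r=2m-n$ is positive and that
$$(d-1)^r>\binom{m+1}{r}.$$
If $X$ has Picard number 1, then the degrees $(f^*O(1))^m$ of the
morphisms $f\colon X\to Y$ are bounded in terms of $X$ alone.
If $X$ has an int-amplified endomorphism, then no morphism
$X\to Y$ is generically finite.
\end{theorem}

All the restrictions in these theorems hold, with the same constants,
for a smooth intersection of any projective variety with a hypersurface
of degree $d$. In particular, they hold for smooth complete intersections.
For maps from $\P^m$, the second bound in Theorem \ref{range} is the exact
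answer when $d\geq 1+(n+3)/\sqrt{8}$ (Corollary \ref{exact}).
For smaller $d$, we do not close the gap between the two bounds,
whose second terms differ by a factor of at most $2e$.
For quadrics, the first bound gives no information.

The proofs rest on a Hurwitz formula in positive codimension
(Theorem \ref{chern} and Corollary \ref{hurwitz}).
Amerik, Rovinsky, and Van de Ven compare the zeros of one
twisted 1-form on $Y$ with the zeros of its pullback. We take
several forms at once. They become dependent as forms on $Y$ at
finitely many points of $X$, and they become dependent as forms on $X$
along a subvariety of dimension $n-m$. That subvariety contains the
finite set, and B\'ezout's theorem then forces its degree to be large.
In this way, we need no information on the ramification of the map.

\section{Notation}

We work over $\C$. A morphism is {\it generically finite }if its
source and image have the same dimension.
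An endomorphism $g$ of a projective variety is {\it int-amplified }if
$g^*H-H$ is ample for some ample line bundle $H$ \cite{Meng}.
Projective toric varieties and abelian varieties have such
endomorphisms, namely the multiplication maps.
We write $\P(V)$ for the space of lines in a vector space or vector bundle $V$,
and we use the same letter for a line bundle and its first Chern class.

We use two standard facts throughout. First, a product of Chern classes
of globally generated vector bundles on a projective variety
has nonnegative degree on every effective cycle of the appropriate
dimension \cite[Example 12.1.7]{Fulton}. Second, let $T$ be a variety with a
morphism to a Grassmannian, and let $S$ be a subvariety
of the Grassmannian. By Kleiman's theorem,
the inverse image in $T$ of a general translate of $S$ is empty or of
pure codimension equal to that of $S$, and it is smooth if $S$ and $T$
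are smooth \cite[Theorem 2]{Kleiman}.

For a line bundle $L$ on a smooth variety $X$, the bundle of 1-jets is
an extension
$$0\to \Omega^1_X\otimes L\to J^1L\to L\to 0.$$
Every section of $L$ lifts to a section of $J^1L$, its 1-jet.
These sections generate $J^1L$ when $L$ is very ample.
Given a morphism $f\colon X\to Y$ of smooth varieties and a line bundle $H$
on $Y$, there is a natural map $f^*J^1H\to J^1(f^*H)$.
It is surjective wherever the derivative of $f$ is injective,
hence on a dense open set if $f$ is generically finite.
On $\P^m$, partial derivatives give an isomorphism
$J^1O(a)\cong O(a-1)^{\oplus (m+1)}$ for $a\geq 1$.

\section{Chern number inequalities in positive codimension}

Our inequality is a statement about two vector bundles and a
generically surjective map between them. The bound is obtained without
using the kernel or cokernel of the map, which need not be locally free.

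\begin{theorem}
\label{chern}
Let $X$ be a smooth projective variety of dimension $m=k+r$,
where $k\geq 0$ and $r\geq 1$. Let $E$ and $F$ be vector bundles on $X$ of
ranks $s+k$ and $s$, with $E$ globally generated, and let
$\varphi\colon E\to F$ be a generically surjective map. Assume
one of the following conditions:
\begin{enumerate}
\item[(a)] $r=1$;
\item[(b)] $F$ is globally generated;
\item[(c)] for each $i$, the locus where $\varphi$ has rank
at most $s-i$ has codimension at least $i$.
\end{enumerate}
Then
$$c_m(E)\leq c_r(F)\, c_k(E).$$
\end{theorem}

\begin{proof}
Both sides are zero if $s<r$, and so we can assume that $s\geq r$.
Let $X^0$ be the open set where $\varphi$ is surjective.
Choose a vector space $V$ and a surjection $V\otimes O_X\to E$
whose kernel $K$ has rank $b\geq 1$. Consider the projections
$$\pi\colon \P(K)\to X,\qquad \gamma\colon \P(K)\to \P(V),$$
and let $H=\gamma^*O(1)$. Since $c(E)=c(K)^{-1}$, the Segre classes of $K$
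are the Chern classes of $E$. That is, for every cycle $Z$ of dimension $j$
on $X$,
\begin{equation}
\label{segre}
H^{b-1+j}\cdot \pi^*Z=c_j(E)\cdot Z.
\end{equation}

Let $U$ be a general subspace of $V$ of dimension $s-r+1$.
Then $\P(U)$ has codimension $m+b-1$ in $\P(V)$,
which is the dimension of $\P(K)$. By Kleiman's theorem and \eqref{segre},
the set
$$\Gamma=\gamma^{-1}(\P(U))$$
consists of exactly $c_m(E)$ points, and they all lie over $X^0$.

Let $P^0$ be the set of points $x$ in $X^0$ such that $U\to F_x$ is not
injective. The surjection $V\otimes O\to F$ defines a morphism from $X^0$ to a
Grassmannian, and $P^0$ is the inverse image of a general translate of a
Schubert variety of codimension $r$. So $P^0$ is empty or of pure dimension $k$.
Let $P$ be its closure in $X$, with the reduced structure.

The key point is that $\Gamma$ is contained in $\pi^{-1}(P)$. Indeed,
a point of $\Gamma$ over $x$ is a line in $U$ that maps to zero in $E_x$,
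and so it also maps to zero in $F_x$. Now $\pi^{-1}(P)$ is empty or of pure
dimension $k+b-1$. The linear forms on $V$ that vanish on $U$ give a
linear system in $|H|$ whose base locus is the finite set $\Gamma$.
Therefore, $k+b-1$ general members of this system meet $\pi^{-1}(P)$
in a finite set that contains $\Gamma$. Each point of that set has positive
intersection multiplicity. Using \eqref{segre} again, we have
\begin{equation}
\label{bezout}
c_m(E)=|\Gamma|\leq H^{k+b-1}\cdot\pi^*[P]=c_k(E)\cdot [P].
\end{equation}

Since $c_k(E)$ is nonnegative on effective cycles,
it remains to show that the class $c_r(F)-[P]$ is represented by an
effective cycle. In case (a), $U$ has dimension $s$. The determinant of
$U\otimes O_X\to F$ is then a nonzero section of $\det F$ that vanishes on $P$,
and we are done.

In cases (b) and (c), consider the section $\sigma$ of the rank-$s$ bundle
$F\boxtimes O(1)$ on $X\times \P(U)$ given by the map $U\otimes O_X\to F$.
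Here $X\times\P(U)$ has dimension $k+s$, so the expected dimension of
the zero set $Z(\sigma)$ is $k$. Let $X_i$ be the locally closed set
where $\varphi$ has rank $s-i$. Over $X_i$, the kernel of
$V\otimes O\to F$ is a vector bundle $K_i$ of rank $b+k+i$, and
the part of $Z(\sigma)$ over $X_i$ is the inverse image of $\P(U)$
under $\P(K_i)\to\P(V)$. By Kleiman's theorem, that part has dimension
at most
$$\dim X_i+(b+k+i-1)-(m+b-1)=k+(\dim X_i+i-m).$$
In particular, the part over $X_0=X^0$ has dimension at most $k$.
It maps onto $P^0$. So each irreducible component of $P$ is the image
of an irreducible component of $Z(\sigma)$ of dimension $k$.

We claim that $c_s(F\boxtimes O(1))$ is represented by an effective
cycle in which every $k$-dimensional irreducible component of $Z(\sigma)$
has a positive coefficient. In case (c), the estimate above shows that
all of $Z(\sigma)$ has the expected dimension, and so we can take
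the cycle of zeros of $\sigma$. In case (b), the bundle $F\boxtimes O(1)$
is globally generated. Intersect the graph of $\sigma$ with the zero section.
Each component of the expected dimension contributes a positive multiple
of itself, and global generation implies that every other
distinguished variety contributes an effective class
\cite[section 7.1 and Theorem 12.2(a)]{Fulton}. That proves the claim.

Finally, $\P(U)$ has dimension $s-r$, and so the pushforward
of $c_s(F\boxtimes O(1))$ to $X$ is $c_r(F)$.
Pushing forward the cycle in the claim shows that $c_r(F)-[P]$
is effective.
\end{proof}

For cotangent bundles, the theorem takes the following form.
When $m=n$, it is the Hurwitz formula of
Amerik--Rovinsky--Van de Ven \cite[section 1]{ARV}.

\begin{corollary}
\label{hurwitz}
Let $f\colon X\to Y$ be a finite morphism between smooth projective
varieties of dimensions $m$ and $n$, with $n<2m$. Let $H$ be a line
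bundle on $Y$ such that $\Omega^1_Y(H)$ is globally generated. Then
$$f^*c_m(\Omega^1_Y(H))\leq
c_{2m-n}(\Omega^1_X(f^*H))\cdot f^*c_{n-m}(\Omega^1_Y(H)).$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{chern} to the pullback map
$f^*\Omega^1_Y(H)\to\Omega^1_X(f^*H)$. Condition (c) holds
for the same reason as in \cite[Lemma 1.1]{ARV}: the restriction of $f$
to any subvariety of $X$ is finite, hence an immersion at a general point.
So the locus where the derivative of $f$ has rank at most $j$
has dimension at most $j$.
\end{proof}

\section{Morphisms to hypersurface sections}

We now apply Theorem \ref{chern} to jet bundles.
Say that a smooth projective variety $Y\subset \P^N$ of dimension $n\geq 1$
is a {\it hypersurface section of degree $d$ }if it is the
scheme-theoretic intersection of a projective variety $W\subset\P^N$
of dimension $n+1$ with a hypersurface of degree $d$.
A smooth hypersurface of degree $d$ is an example, as is a smooth
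complete intersection with one of its equations of degree $d$.
We always assume that $d\geq 2$.

\begin{lemma}
\label{jets}
Let $Y$ be a smooth hypersurface section of dimension $n$ and degree $d$.
Let $X$ be a smooth projective variety of dimension $m>n/2$, with
a generically finite morphism $f\colon X\to Y$. Write
$$L=f^*O(1),\qquad r=2m-n,\qquad \alpha=f^*c_{n-m}(J^1O_Y(1)).$$
Then $L^r\alpha>0$. Next, let $A$ be a line bundle on $X$ with a nonzero
section, and let $1\leq j\leq r$. If $j=1$ or $J^1L\otimes A$ is globally
generated, then
$$(d-1)^j\, L^r\alpha\leq c_j(J^1L\otimes A)\, L^{r-j}\alpha.$$
\end{lemma}

\begin{proof}
Since $Y$ is a smooth Cartier divisor in $W$, the variety $W$ is smooth
along $Y$. The conormal bundle of $Y$ in $W$ is $O_Y(-d)$,
and so we have an exact sequence
$$0\to O_Y(1-d)\to J^1O_W(1)|_Y\to J^1O_Y(1)\to 0.$$
Let $G$ and $E$ be the pullbacks to $X$ of the middle and right terms.
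Both are globally generated. The sequence shows that
\begin{equation}
\label{recursion}
c_{i+1}(E)=(d-1)L\,c_i(E)+c_{i+1}(G)
\end{equation}
for all $i\geq 0$. Let $k=n-m$, so that $m=k+r$ and $\alpha=c_k(E)$.
The numbers $c_i(G)L^{m-i}$ are nonnegative. So
repeated use of \eqref{recursion} gives that
$L^r\alpha\geq (d-1)^kL^m>0$, and also that
\begin{equation}
\label{growth}
(d-1)^jL^r\alpha\leq c_{k+j}(E)\,L^{r-j}.
\end{equation}

Let $F=J^1L\otimes A$. The bundles $E$ and $F$ have ranks $n+1$ and $m+1$,
which differ by $k$. Composing $E\to J^1L$ with multiplication
by a nonzero section of $A$ gives a generically surjective map
$\varphi\colon E\to F$. Let $T$ be the intersection of $r-j$ general members
of the basepoint-free linear system $|L|$. Then $T$ is smooth of pure
dimension $k+j$, and $\varphi$ is generically surjective on each
component of $T$. Apply Theorem \ref{chern}, case (a) or (b),
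to each component and add up the results. We get
$$c_{k+j}(E)\,L^{r-j}\leq c_j(F)\,L^{r-j}\alpha.$$
Together with \eqref{growth}, this proves the lemma.
\end{proof}

The case $j=1$ is a lower bound for the canonical class.

\begin{theorem}
\label{canonical}
Let $Y$ be a smooth hypersurface section of dimension $n$ and degree $d$.
Let $X$ be a normal projective variety of dimension $m>n/2$,
with a generically finite morphism $f\colon X\to Y$, and let $L=f^*O(1)$.
If some positive multiple of $-K_X$ is effective, then $d\leq m+2$.
If $-K_X$ is big, then $d\leq m+1$. Finally, if $Y$ is a complete intersection,
then with no assumption on $K_X$ we have
$$K_X\cdot L^{m-1}\geq (d-m-2)\,L^m.$$
\end{theorem}

\begin{proof}
Define $r$ and $\alpha$ as in Lemma \ref{jets}.
Let $X'\to X$ be a resolution of singularities, and apply that lemma
to $X'$ with $j=1$ and $A$ trivial. On $X'$, the first Chern class of $J^1L$ is
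$K_{X'}+(m+1)L$. Both $L$ and $\alpha$ are pulled back from $Y$,
and $K_{X'}$ pushes forward to the Weil divisor class $K_X$.
By the projection formula,
$$K_X\cdot L^{r-1}\alpha\geq (d-m-2)\,L^r\alpha,$$
where $L^r\alpha>0$.

If a multiple of $-K_X$ is effective, then the left side is at most zero,
and so $d\leq m+2$. If $-K_X$ is big, then $-lK_X-L$ is effective for some
$l>0$. So the left side is negative, and $d\leq m+1$.
If $Y$ is a complete intersection, then $\alpha$ is a multiple of $L^{n-m}$.
The multiple is positive since $L^r\alpha>0$, and
the last statement follows.
\end{proof}

By adjunction, equality holds in the last inequality when $Y$ is a hypersurface
and $X$ is a smooth linear section of $Y$. The assumption $m>n/2$ cannot be
weakened, because of the linear subspaces of Fermat hypersurfaces.

The case $j=r$ bounds the degrees of morphisms. The following result
contains Theorem \ref{bounded}. Composing with endomorphisms to remove
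the lower-order terms of a Hurwitz formula is a device from
\cite{ARV, Beauville}; Totaro applied it to surfaces that are images of
toric varieties \cite[Theorem 3.2]{Totaro}.

\begin{theorem}
\label{degree}
Let $X$ be a projective variety of dimension $m$, and let $Y$ be a smooth
hypersurface section of dimension $n\geq m$ and degree $d$. Suppose that
$r=2m-n$ is positive and $(d-1)^r>\binom{m+1}{r}$.
\begin{enumerate}
\item[(1)] If $X$ has Picard number 1, then $(f^*O(1))^m$ is at most
a constant depending only on $X$, for all morphisms $f\colon X\to Y$.
\item[(2)] If $X$ has an int-amplified endomorphism, then there is no
generically finite morphism $X\to Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a projective resolution of singularities $X'\to X$. We use the same
names for classes on $X$ and their pullbacks to $X'$. Fix a very ample line
bundle $A$ on $X'$ such that $\Omega^1_{X'}\otimes A$ is globally generated,
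and let $B=(\Omega^1_{X'}\oplus O_{X'})\otimes A$. Every subvariety
of codimension $i$ in $X'$ is a component of a complete intersection of $i$
divisors in multiples of $A$. So there is an integer $C_0>0$ such that
$C_0A^i-c_i(B)$ is represented by an effective cycle, for each $i$.

Let $f\colon X\to Y$ be generically finite, and define $L$ and $\alpha$
on $X'$ as in Lemma \ref{jets}. The bundle $J^1L\otimes A$ on $X'$
is globally generated. Indeed, its subbundle $\Omega^1_{X'}\otimes L\otimes A$
is globally generated, and the quotient $L\otimes A$ is generated by products
of sections of $L$ and $A$, which lift to $J^1L\otimes A$.
Also, $J^1L\otimes A$ has the same Chern classes as $B\otimes L$.
So Lemma \ref{jets} with $j=r$ gives that
\begin{align*}
(d-1)^rL^r\alpha
&\leq \sum_{i=0}^r\binom{m+1-i}{r-i}c_i(B)\,L^{r-i}\alpha\\
&\leq \binom{m+1}{r}L^r\alpha
+C_0\sum_{i=1}^r\binom{m+1-i}{r-i}A^iL^{r-i}\alpha.
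\end{align*}

Suppose that $L-\lambda A$ is numerically equivalent to an effective
$\Q$-divisor, for a rational number $\lambda\geq 1$. Intersecting with
$A^{i-1}L^{r-i}\alpha$ and using induction on $i$, we have
$A^iL^{r-i}\alpha\leq \lambda^{-i}L^r\alpha$ for $1\leq i\leq r$.
Let $C=2^{m+1}C_0$. Dividing the inequality above by the positive number
$L^r\alpha$ gives that
$$1\leq (d-1)^r-\binom{m+1}{r}\leq \frac{C}{\lambda}.$$
Thus $\lambda\leq C$.

Let $H$ be an ample line bundle on $X$. It is big on $X'$, and so
$H-\delta A$ is $\Q$-effective for some rational number $\delta>0$.
We have shown that if $L-aH$ is numerically equivalent to an effective
$\Q$-divisor, for a rational number $a$, then $a\leq C/\delta$.
This bound is independent of $f$ and $Y$.

If $X$ has Picard number 1, then every nonconstant morphism
$f\colon X\to Y$ is finite, and $L\equiv aH$ for some $a>0$.
So $L^m\leq (C/\delta)^mH^m$, which proves (1).

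For (2), let $g$ be an int-amplified endomorphism of $X$, and choose
$H$ so that $g^*H-H$ is ample. Then $g$ is finite and surjective, and
$g^*H-qH$ is ample for some rational number $q>1$. By induction,
$(g^i)^*H-q^iH$ is ample for all $i\geq 1$. Suppose that there is
a generically finite morphism $f\colon X\to Y$. Then $L=f^*O(1)$ is big,
and so $L-\epsilon H$ is $\Q$-effective for some rational number $\epsilon>0$.
It follows that $(g^i)^*L-\epsilon q^iH$ is $\Q$-effective.
Applying our bound to the morphism $f\circ g^i$ gives that
$\epsilon q^i\leq C/\delta$ for all $i$, a contradiction.
\end{proof}

For example, take $m=n-1$. We have $2^{n-2}>\binom{n}{2}$ for all $n\geq 6$.
So no toric or abelian variety of dimension $n-1$ has a generically finite
morphism to a smooth hypersurface section of dimension $n\geq 6$ and degree
at least 3. (Here the toric variety is assumed to be projective.)

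\section{Examples above the middle dimension}

The examples are built from the normal toric hypersurface
$z^d=x_1\cdots x_d$, which is an image of $\P^{d-1}$.
(For singular hypersurfaces with endomorphisms, compare
\cite[Example 1.9]{Zhang}.) We first realize it as a linear section
of a smooth hypersurface, by a Bertini argument of the kind in
\cite{KA}. Call a form {\it nonsingular }if its partial derivatives
have no common zero except the origin.

\begin{lemma}
\label{block}
For each $d\geq 2$, there is a nonsingular form $F$ of degree $d$
on $\C^{2d-1}$ and a map $h\colon \C^d\to\C^{2d-1}$, given by forms
of degree $d$, such that $F\circ h=0$ and $h^{-1}(0)=\{0\}$.
\end{lemma}

\begin{proof}
Use coordinates $z,x_1,\ldots,x_d,u_1,\ldots,u_{d-2}$ on $\C^{2d-1}$. Let
$$F=z^d-x_1\cdots x_d+\sum_{i=1}^{d-2}u_ig_i,$$
where $g_1,\ldots,g_{d-2}$ are general forms of degree $d-1$ in all the
variables. Define
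$$h(y_1,\ldots,y_d)=(y_1\cdots y_d,\; y_1^d,\ldots,y_d^d,\; 0,\ldots,0).$$
Then $F\circ h=0$, and $h$ vanishes only at the origin.

By Bertini's theorem, the hypersurface $\{F=0\}$ in $\P^{2d-2}$
is smooth outside the base locus of the linear system from which $F$ was chosen.
That base locus is contained in $\{u_1=\cdots=u_{d-2}=0\}$.
At a singular point with all $u_i$ equal to zero, the derivatives with respect to
$z$ and the $x_i$ show that $z=0$ and that at least two of the $x_i$
are zero. These conditions define a finite union of linear spaces
of dimension $d-3$ (the empty set if $d=2$). The derivatives with respect to
the $u_i$ show that $g_1,\ldots,g_{d-2}$ also vanish at the point.
But $d-2$ general forms have no common zero on a projective set
of dimension $d-3$. So $F$ is nonsingular.
\end{proof}

Adding forms in disjoint sets of variables increases the excess over
the middle dimension.

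\begin{theorem}
\label{examples}
Let $m,n\geq 1$ and $d\geq 2$. If $d(2m-n)\leq m+1$, then there is a finite
morphism from $\P^m$ to a smooth hypersurface of dimension $n$ and degree $d$.
\end{theorem}

\begin{proof}
Let $r=\max(2m-n,0)$, $b=m+1-dr$, and $c=n-2m+r$. These are nonnegative
integers. Consider the following pairs, each consisting of a nonsingular form of
degree $d$ and a map into its zero set:
\begin{itemize}
\item $r$ copies of the pair $(F,h)$ from Lemma \ref{block};
\item $b$ copies of the form $v^d-w^d$ on $\C^2$, with the map
$\C\to\C^2$ given by $y\mapsto (y^d,y^d)$;
\item $c$ copies of the form $w^d$ on $\C$, with the map $\{0\}\to\C$.
\end{itemize}
Take the sum of these forms in disjoint sets of variables, and the
product of these maps. The sum is a nonsingular form in
$$(2d-1)r+2b+c=n+2$$
variables, and so it defines a smooth hypersurface $Y$ of dimension $n$.
The product map is given by forms of degree $d$ in $dr+b=m+1$ variables,
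with no common zero except the origin. So it defines a finite
morphism $\P^m\to Y$.
\end{proof}

\section{Conclusions on morphisms from projective space}

For projective space, Lemma \ref{jets} takes an explicit form.

\begin{lemma}
\label{projective}
Let $Y$ be a smooth hypersurface section of dimension $n$ and degree $d$.
Let $f\colon\P^m\to Y$ be a morphism with $f^*O(1)=O(a)$, where $a\geq 1$.
Then, for $1\leq j\leq 2m-n$,
$$(d-1)^j\leq \binom{m+1}{j}\bigg(1-\frac{1}{a}\bigg)^j.$$
\end{lemma}

\begin{proof}
The morphism $f$ is finite, and $J^1O(a)\cong O(a-1)^{\oplus (m+1)}$ is
globally generated. Its $j$th Chern class is $\binom{m+1}{j}(1-1/a)^jL^j$,
where $L=O(a)$. Apply Lemma \ref{jets} with $A$ trivial,
and divide by $L^r\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
If $\P^m$ has a nonconstant morphism to a smooth hypersurface of degree $d$
and dimension less than $2m$, then Lemma \ref{projective} with $j=1$
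gives that $d-1<m+1$. That is, $d\leq m+1$. The converse is
Theorem \ref{examples} with $n=2m-1$.
\end{proof}

The morphism $\P^{d-1}\to \{F=0\}$ from Lemma \ref{block}
has $a=d=m+1$ and $2m-n=1$, and so it gives equality in Lemma \ref{projective}.

\begin{proof}[Proof of Theorem \ref{range}]
For the first statement, we can assume that $r=2m-n$ is positive.
The source has an int-amplified endomorphism, and so
$(d-1)^r\leq\binom{m+1}{r}$ by Theorem \ref{degree}.
The $r$ positive numbers $m+1,m,\ldots,m+2-r$ have average $(n+3)/2$.
By the inequality of arithmetic and geometric means,
\begin{equation}
\label{means}
\binom{m+1}{r}\leq \frac{1}{r!}\bigg(\frac{n+3}{2}\bigg)^r.
\end{equation}
Since $r!>(r/e)^r$, it follows that $r<e(n+3)/(2d-2)$.
That is the first statement, because $m=(n+r)/2$.

The inequality in the second statement is equivalent to $d(2m-n)\leq m+1$,
and so Theorem \ref{examples} applies.
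\end{proof}

We get an exact answer for all degrees from about $0.36n$ on.
That covers the Calabi--Yau and general type cases, and
most of the Fano range.

\begin{corollary}
\label{exact}
Let $n\geq 2$ and $d\geq 1+(n+3)/\sqrt{8}$. The largest $m$ such that
$\P^m$ has a nonconstant morphism to some smooth hypersurface of dimension $n$
and degree $d$ is
$$\bigg\lfloor \frac{dn+1}{2d-1}\bigg\rfloor.$$
\end{corollary}

\begin{proof}
This number is the largest $m$ with $d(2m-n)\leq m+1$,
and so it is attained, by Theorem \ref{examples}. Conversely, suppose that
there is a nonconstant morphism from $\P^m$, and let $r=2m-n$.
We have to show that $dr\leq m+1$. That is clear if $r\leq 0$,
and it is Theorem \ref{threshold} if $r=1$. If $r\geq 2$, then
Lemma \ref{projective} and \eqref{means} give that
$$d-1<\frac{n+3}{2\,(r!)^{1/r}}\leq \frac{n+3}{\sqrt{8}},$$
contrary to our assumption.
\end{proof}

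\begin{remark}
We do not know whether the formula in Corollary \ref{exact}
holds for all $d\geq 2$. For quadrics, Theorem \ref{examples} gives a finite
morphism from $\P^m$ to the smooth quadric $Q^n$ whenever $3m\leq 2n+1$.
In view of Lazarsfeld's theorem, the first undecided case for quadrics is
whether there is a nonconstant morphism $\P^4\to Q^5$ over $\C$.
\end{remark}

\end{document}
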